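\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\VV}{{\rm V}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\LLL}{\mathbb{L}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Col}[2]{{\rm Col}({#1},{<}{#2})}
\newcommand{\Add}[2]{{\rm Add}({#1},{#2})}
\newcommand{\EH}[2]{{\rm EH}({#1},{#2})}
\newcommand{\Bd}[2]{{\rm Bd}({#1},{#2})}
\newcommand{\lh}[1]{{\rm lh}({#1})}
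\newcommand{\seq}[2]{\langle{#1}~\vert~{#2}\rangle}
\newcommand{\Set}[2]{\{{#1}~\vert~{#2}\}}
\newcommand{\map}[3]{{#1}:{#2}\longrightarrow{#3}}
\newcommand{\cc}{{}^\frown}
\newcommand{\res}{\mathbin{\restriction}}

\title[Strong compactness without inaccessible cardinals]{Strong compactness for cardinality quantifiers and chromatic numbers without inaccessible cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\"ucke has shown that weak compactness cardinals for all abstract logics can exist in a universe without strongly inaccessible cardinals. We show that the same is true of some classical forms of \emph{strong} compactness, which place no bound on the size of the objects involved. Starting from a supercompact cardinal, we construct a model of the $\GCH$ without weakly inaccessible cardinals in which the logic $\calL(Q_2)$ has a strong compactness cardinal $\kappa$, and every graph of chromatic number greater than $\aleph_1$ has a subgraph of size less than $\kappa$ with the same property. By combining the construction with Cohen forcing, we obtain the corresponding statement about countable chromatic numbers in a model without strongly inaccessible cardinals. Finally, we show that the least $\omega_1$-strongly compact cardinal can be larger than every inaccessible cardinal.
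\end{abstract}

\maketitle

\section{Introduction}

Compactness theorems that reach beyond first-order logic are usually proved with countably complete ultrafilters, and such ultrafilters can often be recovered from the theorems. This paper deals with two classical examples in which no general converse has been available.

The first example is the logic $\calL(Q_\alpha)$, which adds the quantifier \emph{``there are at least $\aleph_\alpha$-many''} to first-order logic. A cardinal $\kappa$ is a \emph{strong compactness cardinal} for a logic if a theory in this logic has a model whenever all of its subtheories of size less than $\kappa$ do. Following Bagaria and Magidor \cite{BM1,BM2}, we call $\kappa$ \emph{$\delta$-strongly compact} if every $\kappa$-complete filter extends to a $\delta$-complete ultrafilter. By \L o\'s's Theorem, an $\omega_1$-strongly compact cardinal is a strong compactness cardinal for $\calL(Q_\alpha)$ whenever $\aleph_\alpha$ is below the least measurable cardinal. For the first few quantifiers, an argument that goes back to Rabin \cite{Rabin} shows that large cardinals are necessary. We recall it in Section \ref{section:Asymptotic}.

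\begin{proposition}\label{proposition:Rabin}
If $\aleph_\alpha\leq 2^{\aleph_0}$ and $\calL(Q_\alpha)$ has a strong compactness cardinal, then there is a measurable cardinal.
\end{proposition}

The second example is the infinite version of the theorem of de Bruijn and Erd\H{o}s \cite{dBE}. Given an infinite cardinal $\mu$, we say that $\kappa$ is a \emph{compactness cardinal for $\mu$-colorability} if a graph of any size has chromatic number at most $\mu$ whenever all of its subgraphs of size less than $\kappa$ do. An $\omega_1$-strongly compact cardinal has this property for $\mu=\aleph_0$ (see \cite{BM2}), and the same proof covers all $\mu$ below the least measurable cardinal. In the other direction, Erd\H{o}s and Hajnal \cite{EH} showed that such a cardinal is at least $\beth_\omega(\mu)$. For regular $\mu$, Shelah \cite{Sh1018} showed that it is also at least the first fixed point of the $\aleph$-function above $\mu$.

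Feller and Holy \cite{FH} recently pointed out how difficult it is to derive anything like a large cardinal from this form of compactness. They obtained an exact converse for \emph{list colorings}, in which every vertex comes with its own set of admissible colors:

\begin{theorem}[\cite{FH}]\label{theorem:FH}
An uncountable cardinal $\kappa$ is $\omega_1$-strongly compact if and only if $\kappa$-compactness holds for list colorings with lists contained in $\omega$.
\end{theorem}

For ordinary colorings, compactness can hold at small cardinals if the size of the graphs is restricted. The following result uses a model of Ben-David and Magidor \cite{BDM}. Unger has proved a variant of it for graphs of size $\aleph_{\omega_1+1}$ (see \cite[Section 2.1]{LHR}).

\begin{theorem}[{\cite[Theorem 5.2]{Sh347}}]\label{theorem:Shelah}
Relative to a supercompact cardinal, it is consistent with the $\GCH$ that for all $0<n<\omega$, a graph of size $\aleph_{\omega+1}$ has chromatic number at most $\aleph_n$ whenever all of its subgraphs of size less than $\aleph_\omega$ do.
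\end{theorem}

By the result of \cite{Sh1018} quoted above, the size restriction cannot simply be dropped from this statement. We are left with the following problems:
\begin{itemize}
\item If $\aleph_\alpha>2^{\aleph_0}$, does a strong compactness cardinal for $\calL(Q_\alpha)$ give rise to a measurable cardinal, or at least to an inaccessible one?
\item Does a compactness cardinal for $\mu$-colorability give rise to such a cardinal?
\end{itemize}

We will answer both questions negatively. Our starting point is a theorem of L\"ucke about \emph{weak} compactness cardinals, for which only theories of size $\kappa$ are considered.

\begin{theorem}[\cite{Lu}]
Relative to a proper class of subtle cardinals, it is consistent that every abstract logic has a weak compactness cardinal and no cardinal is strongly inaccessible.
\end{theorem}

L\"ucke's proof rests on elementary embeddings that fix a cardinal $\delta$ above their critical point. Such an embedding sends the forcing that adds $\delta$-many Cohen sets to itself and only moves its coordinates. Hence this forcing can destroy strong inaccessibility below $\delta$ while the consequences of the embedding survive. We follow this strategy with ultrapower embeddings that do not enlarge $\delta$. To obtain strong compactness, these embeddings must also move $\kappa$ arbitrarily far, and so the inaccessible cardinals between $\delta$ and $\kappa$ have to be removed by other means. Doing this is the main work of the paper.

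\begin{theorem}\label{MAIN:GCH}
If $\ZFC$ is consistent with a supercompact cardinal, then it is consistent that the $\GCH$ holds, there are no weakly inaccessible cardinals, and there is a cardinal $\kappa>\aleph_1$ such that the following statements hold whenever $\aleph_\alpha<\kappa$ has uncountable cofinality:
\begin{enumerate}
\item $\kappa$ is a strong compactness cardinal for $\calL(Q_{\alpha+1})$.
\item $\kappa$ is a compactness cardinal for $\aleph_\alpha$-colorability.
\end{enumerate}
\end{theorem}

In particular, the theorem applies to $\calL(Q_2)$. By Proposition \ref{proposition:Rabin}, this is the first cardinality logic for which such a result is possible. Some large cardinal hypothesis is needed for the consistency proof, because \cite[Theorem B]{LHR} shows that $\square(\lambda^+)$ fails for all cardinals $\lambda\geq\kappa$ in every model of this kind.

For countably many colors, we use a measurable cardinal and then remove it with Cohen forcing, as in the strategy described above.

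\begin{theorem}\label{MAIN:Countable}
If $\ZFC$ is consistent with a supercompact cardinal, then it is consistent that there is a compactness cardinal for $\aleph_0$-colorability and there are no strongly inaccessible cardinals.
\end{theorem}

By Theorem \ref{theorem:FH}, compactness for countable list colorings fails at every cardinal in this model.

If we keep the measurable cardinal, then we obtain a result about $\omega_1$-strong compactness itself. Bagaria and Magidor \cite{BM1} proved that the least $\omega_1$-strongly compact cardinal can be singular, and You and Yuan \cite{YY} studied its possible cofinalities. In the Radin extensions used for this purpose, it is a limit of measurable cardinals.

\begin{theorem}\label{MAIN:Omega1}
If $\ZFC$ is consistent with a supercompact cardinal, then it is consistent with the $\GCH$ that there is a measurable cardinal $\theta$ with no weakly inaccessible cardinal above it, and the least $\omega_1$-strongly compact cardinal exists and is greater than $\theta$.
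\end{theorem}

All three results are derived from one combinatorial property. Given a set $I$, we let $\Bd{I}{\kappa}$ denote the set of all functions from $I$ to $\kappa$ with bounded range. A family $\calF$ of subsets of $I$ is \emph{${<}\kappa$-centered} if $I\in\calF$ and any fewer than $\kappa$ members of $\calF$ have a common element.

\begin{definition}\label{definition:Asymptotic}
Let $\theta$ be an infinite regular cardinal. A cardinal $\kappa>\theta$ is \emph{$\theta$-asymptotically compact} if for every set $I$ and every ${<}\kappa$-centered family $\calF$ of subsets of $I$, there is a sequence $\seq{\map{e_\xi}{\Bd{I}{\kappa}}{\kappa}}{\xi<\theta}$ with the following property: given $A\in\calF$ and $f_0,\ldots,f_{k-1}\in\Bd{I}{\kappa}$, for all sufficiently large $\xi<\theta$ there is $x\in A$ with $e_\xi(f_l)=f_l(x)$ for all $l<k$.
\end{definition}

From now on, \emph{inaccessible} means strongly inaccessible.

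\begin{theorem}\label{MAIN:Forcing}
Let $\kappa$ be a supercompact cardinal with no inaccessible cardinal above it, and let $\theta<\rho<\kappa$ be infinite regular cardinals. Then there is a set-generic extension $\VV[G]$ in which the following statements hold:
\begin{enumerate}
\item\label{item:F1} All bounded subsets of $\rho$ belong to $\VV$.
\item\label{item:F2} $\kappa$ is a strong limit cardinal of cofinality $\theta$.
\item\label{item:F3} No ordinal above $\rho$ that is inaccessible in $\VV$ is weakly inaccessible.
\item\label{item:F4} The $\GCH$ holds, provided that it holds in $\VV$.
\item\label{item:F5} If $\theta>\omega$, then unboundedly many regular $\lambda<\kappa$ have a non-reflecting stationary subset consisting of ordinals of countable cofinality.
\item\label{item:F6} $\kappa$ is $\theta$-asymptotically compact.
\end{enumerate}
\end{theorem}

The proof, given in Sections \ref{section:Forcing} and \ref{section:Extension}, combines several known ideas. We use Magidor's forcing \cite{Ma78}, presented with measure sequences in the manner of Radin \cite{Radin}, and interleave collapses as in \cite{Ma77}, \cite{FW} and \cite{Cu}. Above each point of the generic sequence, we leave untouched a long interval without inaccessible cardinals. A device of this kind appears in the work of Magidor and V\"a\"an\"anen \cite{MV}. The idea of reading off an ultrafilter along the generic sequence is due to Ben-David and Magidor \cite{BDM}, its application to graphs is due to Shelah \cite{Sh347}, and the use of a measurable cofinality comes from \cite{BM1}. Since our forcing differs from those in these papers, we prove all of its required properties.

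\section{Asymptotically compact cardinals}\label{section:Asymptotic}

In this section, we derive compactness theorems from Definition \ref{definition:Asymptotic}. We first produce ultrapowers that act on the cardinals below $\kappa$ no more than an ultrapower over $\theta$ does.

\begin{lemma}\label{lemma:Ultrafilter}
Let $\kappa$ be $\theta$-asymptotically compact and let $\calF$ be a ${<}\kappa$-centered family of subsets of $I$. Then there is an ultrafilter $U\supseteq\calF$ on $I$ with $\vert{}^I\mu/U\vert\leq\mu^\theta$ for all infinite cardinals $\mu<\kappa$. If $\theta$ is measurable, then $U$ can be chosen to be $\theta$-complete.
\end{lemma}

\begin{proof}
Let $\seq{e_\xi}{\xi<\theta}$ be as in Definition \ref{definition:Asymptotic}, and let $D$ be a uniform ultrafilter on $\theta$ that is $\theta$-complete in case $\theta$ is measurable. Writing $\chi_A$ for the characteristic function of $A$, we set
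$$U=\Set{A\subseteq I}{\Set{\xi<\theta}{e_\xi(\chi_A)=1}\in D}.$$
On any given finite set of functions, $e_\xi$ agrees with evaluation at some point for all sufficiently large $\xi$, and this point can be found in any given member of $\calF$. Hence $U$ is an ultrafilter that contains $\calF$.

Fix $f,g\in{}^I\mu$ and set $A=\Set{x\in I}{f(x)=g(x)}$. For all sufficiently large $\xi$, we have $e_\xi(f),e_\xi(g)<\mu$, and $e_\xi(f)=e_\xi(g)$ holds if and only if $e_\xi(\chi_A)=1$. Therefore $[f]_U\mapsto[\xi\mapsto e_\xi(f)]_D$ is a well-defined injection of ${}^I\mu/U$ into ${}^\theta\mu/D$. It sends the class of each constant function to the class of the corresponding constant function. So, if $D$ is $\theta$-complete and $\mu<\theta$, then every $f\in{}^I\mu$ is constant on a set in $U$.
\end{proof}

The next argument is the usual ultraproduct proof of compactness for cardinality quantifiers (see \cite{Fuhrken}).

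\begin{corollary}\label{corollary:Logic}
If $\kappa$ is $\theta$-asymptotically compact and $\aleph_\alpha^\theta=\aleph_\alpha<\kappa$, then $\kappa$ is a strong compactness cardinal for $\calL(Q_{\alpha+1})$.
\end{corollary}

\begin{proof}
Set $\mu=\aleph_\alpha$. Let $T$ be a theory such that every element $x$ of $I=[T]^{{<}\kappa}$ has a model $M_x$. The sets $\Set{x\in I}{\varphi\in x}$ for $\varphi\in T$, together with $I$, form a ${<}\kappa$-centered family. Extend it to an ultrafilter $U$ as in Lemma \ref{lemma:Ultrafilter}.

It suffices to verify \L o\'s's Theorem for the ultraproduct of the models $M_x$ by $U$. Only the step for the new quantifier needs an argument. By induction, the set defined in the ultraproduct by the quantified formula is the ultraproduct of the sets $Y_x$ that it defines in the factors. If $\vert Y_x\vert\leq\mu$ for almost all $x$, then this set injects into ${}^I\mu/U$ and has size at most $\mu$. Otherwise, $\mu^+$ injects into almost every $Y_x$, and hence into their ultraproduct.
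\end{proof}

The \emph{Erd\H{o}s--Hajnal graph} $\EH{\theta}{\mu}$ has vertex set ${}^\theta\mu$, and two functions are adjacent if they differ at all sufficiently large $\xi<\theta$.

\begin{lemma}\label{lemma:Graphs}
Let $\kappa$ be $\theta$-asymptotically compact and let $\mu<\kappa$ be an infinite cardinal such that $\EH{\theta}{\mu}$ has chromatic number at most $\mu$. Then $\kappa$ is a compactness cardinal for $\mu$-colorability. In particular, this holds if $\mu^\theta=\mu$.
\end{lemma}

\begin{proof}
Consider a graph on a set $W$ such that the subgraph induced on each element $x$ of $I=[W]^{{<}\kappa}$ has a proper coloring $\map{c_x}{x}{\mu}$. For $a\in W$, let $f_a(x)=c_x(a)$ if $a\in x$, and $f_a(x)=0$ otherwise. Apply Definition \ref{definition:Asymptotic} to the family of all sets $\Set{x\in I}{s\subseteq x}$ with $s\subseteq W$ finite. Define $g_a\in{}^\theta\mu$ by setting $g_a(\xi)=e_\xi(f_a)$ if this ordinal is below $\mu$, and $g_a(\xi)=0$ otherwise.

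If $a$ and $b$ are adjacent, then for all sufficiently large $\xi$ there is $x\in I$ with $a,b\in x$ and $g_a(\xi)=c_x(a)\neq c_x(b)=g_b(\xi)$. Hence $a\mapsto g_a$ is a graph homomorphism into $\EH{\theta}{\mu}$.
\end{proof}

The next lemma is the place where a fixed point of an embedding is combined with Cohen forcing. The lifting is the one that yields Prikry's saturated ideal in Cohen extensions \cite{Prikry}. As in \cite{Lu}, the number of Cohen reals is fixed by the embedding, and here this makes the quotient forcing $\sigma$-centered.

\begin{lemma}\label{lemma:Cohen}
Let $\theta$ be a measurable cardinal, let $\delta=(2^\theta)^+$ and let $H$ be $\Add{\omega}{\delta}$-generic over $\VV$. Then $\EH{\theta}{\omega}$ has countable chromatic number in $\VV[H]$.
\end{lemma}

\begin{proof}
Let $\map{i}{\VV}{N}$ be the ultrapower by a normal ultrafilter on $\theta$. Since $\delta>\theta$ is regular and $\vert\alpha\vert^\theta<\delta$ for all $\alpha<\delta$, we have $i(\delta)=\delta$. Thus $i$ fixes $\Add{\omega}{\delta}$. Since conditions are finite, it maps this partial order isomorphically onto $\Add{\omega}{i[\delta]}$.

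Set $\QQQ=\Add{\omega}{\delta\setminus i[\delta]}$. If $K$ is $\QQQ$-generic over $\VV[H]$, then $i[H]$ and $K$ generate a filter $H^*$ that is $\Add{\omega}{\delta}$-generic over $\VV$, and $i$ lifts to an elementary embedding $\map{i^*}{\VV[H]}{N[H^*]}$.

Work in $\VV[H]$, where $\delta\leq2^{\aleph_0}$. By the Hewitt--Marczewski--Pondiczery Theorem, a product of at most continuum many two-point spaces is separable. Hence $\QQQ$ is a union of centered sets $\QQQ_m$ for $m<\omega$. Color each $g\in{}^\theta\omega$ with a pair $\langle m,n\rangle$ such that some condition in $\QQQ_m$ forces $i^*(g)(\theta)=n$. If $g$ and $g'$ are adjacent, then elementarity shows that $i^*(g)(\theta)\neq i^*(g')(\theta)$ is forced. So they receive different colors.
\end{proof}

We conclude this section with the classical argument announced in the introduction.

\begin{proof}[Proof of Proposition \ref{proposition:Rabin}]
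Let $\kappa$ be a strong compactness cardinal for $\calL(Q_\alpha)$. Let $M$ be the structure on $\kappa^+$ with a symbol for every element, relation and function. The $\calL(Q_\alpha)$-theory of $M$ has a model $N$ with an element $c$ that differs from all constants.

The set $\omega^N$ has no non-standard elements. For $\alpha=0$, this holds because no element of $\omega^N$ has infinitely many predecessors. For $\alpha>0$, we have $\vert\omega^N\vert<\aleph_\alpha\leq2^{\aleph_0}$, while evaluating a family of $2^{\aleph_0}$-many eventually different functions at a non-standard element would produce $2^{\aleph_0}$-many elements of $\omega^N$. It follows that $\Set{A\subseteq\kappa^+}{c\in A^N}$ is a non-principal, countably complete ultrafilter.
\end{proof}

\section{Magidor forcing with delayed collapses}\label{section:Forcing}

Throughout this section and the next, we fix $\theta<\rho<\kappa$ as in Theorem \ref{MAIN:Forcing}. For a regular cardinal $\nu$ and an inaccessible cardinal $\alpha>\nu$, the L\'evy collapse $\Col{\nu}{\alpha}$ is a ${<}\nu$-closed, $\alpha$-Knaster subset of $\VV_\alpha$. If $\beta>\alpha$ is also inaccessible, then $\Col{\nu}{\beta}\cap\VV_\alpha=\Col{\nu}{\alpha}$.

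We begin by choosing the intervals that will not be collapsed.

\begin{lemma}\label{lemma:Laver}
There is a function $h$ from the infinite cardinals below $\kappa$ to $\kappa$ with the following properties:
\begin{enumerate}
\item Each $h(\alpha)$ is a successor cardinal above $2^\alpha$, and the interval $(\alpha,h(\alpha)]$ contains no inaccessible cardinal.
\item\label{item:Suitable} For every cardinal $\lambda\geq2^\kappa$, there is an elementary embedding $\map{j}{\VV}{M}$ into a transitive class that has critical point $\kappa$ and satisfies ${}^\lambda M\subseteq M$ and $\lambda<j(h)(\kappa)<j(\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Laver}, there is a function $\map{\ell}{\kappa}{\VV_\kappa}$ such that for every cardinal $\lambda\geq\kappa$, some $\lambda$-supercompactness embedding $j$ for $\kappa$ satisfies $j(\ell)(\kappa)=\lambda$. Set $h(\alpha)=\ell(\alpha)^+$ if $\ell(\alpha)\geq2^\alpha$ is a cardinal and $(\alpha,\ell(\alpha)]$ contains no inaccessible cardinal. Otherwise, set $h(\alpha)=(2^\alpha)^+$. If $\lambda\geq2^\kappa$ and $\map{j}{\VV}{M}$ is as above, then $M$ agrees with $\VV$ that $(\kappa,\lambda]$ contains no inaccessible cardinal. Hence $j(h)(\kappa)=(\lambda^+)^M$.
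\end{proof}

Fix such a function $h$, and call the embeddings in \eqref{item:Suitable} \emph{$\lambda$-suitable}. Our ultrafilters will concentrate on pairs that consist of a possible point of the generic sequence and an initial condition for the collapse that follows this point.

\begin{definition}
By recursion on $\zeta\leq\theta$, a \emph{point of length $\lh{w}=\zeta$} is a pair $w=\langle\kappa_w,\seq{U^w_\xi}{\xi<\zeta}\rangle$ with the following properties. The cardinal $\kappa_w\in(\rho,\kappa]$ is inaccessible and closed under $h$. For each $\xi<\zeta$, the set $U^w_\xi$ is a $\kappa_w$-complete ultrafilter on
$$X_\xi(\kappa_w)=\Set{\langle v,d\rangle}{\text{$v$ is a point of length $\xi$, $\kappa_v<\kappa_w$ and $d\in\Col{h(\kappa_v)}{\kappa_w}$}}$$
such that the following statements hold, where \emph{almost all} refers to $U^w_\xi$:
\begin{enumerate}
\item[(P1)] If $\alpha<\kappa_w$ and $A_s\in U^w_\xi$ for all $s\in\VV_{\kappa_w}$, then almost all $\langle v,d\rangle$ satisfy $\kappa_v>\alpha$ and belong to $A_s$ for every $s\in\VV_{\kappa_v}$.
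\item[(P2)] If $D$ assigns an open dense set $D(v)\subseteq\Col{h(\kappa_v)}{\kappa_w}$ to each point $v$ of length $\xi$ with $\kappa_v<\kappa_w$, then almost all $\langle v,d\rangle$ satisfy $d\in D(v)$.
\item[(P3)] If $\xi'<\xi$ and $A\in U^w_{\xi'}$, then almost all $\langle v,d\rangle$ satisfy $A\cap\VV_{\kappa_v}\in U^v_{\xi'}$.
\end{enumerate}
For $\xi\leq\zeta$, we let $w\res\xi$ denote the point $\langle\kappa_w,\seq{U^w_{\xi'}}{\xi'<\xi}\rangle$.
\end{definition}

\begin{lemma}\label{lemma:TopPoint}
There is a point $u$ of length $\theta$ with $\kappa_u=\kappa$ such that for every cardinal $\lambda\geq2^\kappa$, there are a $\lambda$-suitable embedding $j$ and a sequence $\seq{d_\xi}{\xi<\theta}$ satisfying
\begin{equation}\label{equation:Derived}
U^u_\xi=\Set{A\subseteq X_\xi(\kappa)}{\langle u\res\xi,d_\xi\rangle\in j(A)}
\end{equation}
for all $\xi<\theta$.
\end{lemma}

\begin{proof}
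First, fix $\lambda$ and a $\lambda$-suitable embedding $\map{j}{\VV}{M}$. Since ${}^{2^\kappa}M\subseteq M$ and $j(h)\res\kappa=h$, the models $\VV$ and $M$ have the same points $v$ with $\kappa_v\leq\kappa$.

Suppose that $\xi<\theta$ and the point $u\res\xi$ has been constructed. There are at most $2^\kappa$ functions $D$ as in (P2) for $\xi$ and $\kappa$. The corresponding sets $j(D)(u\res\xi)$ form a family in $M$ of open dense subsets of $\Col{j(h)(\kappa)}{j(\kappa)}^M$. Since $j(h)(\kappa)>2^\kappa$, we can pick $d_\xi$ in their intersection. Then \eqref{equation:Derived} defines a $\kappa$-complete ultrafilter on $X_\xi(\kappa)$, and it satisfies (P2) by the choice of $d_\xi$. It satisfies (P1) and (P3) because $j$ is the identity on $\VV_\kappa$ and $j(A)\cap\VV_\kappa=A$ for all $A\subseteq\VV_\kappa$. Nothing needs to be checked at limit stages.

There are only set-many points, so one point $u$ arises in this way for unboundedly many $\lambda$. This point is as desired, because a $\lambda$-suitable embedding is also suitable for all cardinals in $[2^\kappa,\lambda]$.
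\end{proof}

We define the forcing together with all partial orders that occur as its factors.

\begin{definition}\label{definition:Forcing}
Let $w$ be a point, let $\eta\leq\lh{w}$ and let $\nu\in[\rho,\kappa_w)$ be regular. A \emph{block for $(\nu,\eta,w)$} is a triple $\langle w,c,\vec A\rangle$, where $c\in\Col{\nu}{\kappa_w}$ and $\vec A=\seq{A_\xi}{\eta\leq\xi<\lh{w}}$ with $A_\xi\in U^w_\xi$.

A condition in $\PPP(\nu,\eta,w)$ is a finite sequence $p=\seq{\langle w_m,c_m,\vec A_m\rangle}{m\leq n}$ such that $w_n=w$, the cardinals $\kappa_{w_m}$ are strictly increasing, and the $m$-th entry is a block for $(\nu_m,\eta_m,w_m)$, where
$$\nu_0=\nu,\qquad\eta_0=\eta,\qquad\nu_{m+1}=h(\kappa_{w_m}),\qquad\eta_{m+1}=\lh{w_m}+1.$$
The condition is \emph{pure} if $n=0$. We identify pure conditions with blocks.

A condition $q=\seq{\langle v_m,b_m,\vec B_m\rangle}{m\leq k}$ extends a pure condition $\langle w,c,\vec A\rangle$ if the following statements hold:
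\begin{enumerate}
\item $c\subseteq b_0$.
\item For every $m<k$, there is $d\subseteq b_{m+1}$ with $\langle v_m,d\rangle\in A_{\lh{v_m}}$.
\item $B_{m,\xi}\subseteq A_\xi$ for all $m\leq k$ and all $\xi$ in the domain of $\vec B_m$.
\end{enumerate}
For arbitrary $p$ as above, we let $q\leq p$ if $q=q_0\cc\cdots\cc q_n$, where each $q_m\in\PPP(\nu_m,\eta_m,w_m)$ extends the $m$-th block of $p$. If, in addition, $p$ and $q$ have the same length, then $q$ is a \emph{direct extension} of $p$ and we write $q\leq^*p$.
\end{definition}

The following facts can be read off from the definition:
\begin{itemize}
\item The relation $\leq$ is transitive, and $\leq^*$ is ${<}\nu$-closed.
\item $\PPP(\nu,\eta,w)$ has size at most $2^{\kappa_w}$. It satisfies the $\kappa_w^+$-chain condition, because conditions with the same points and the same collapse coordinates are compatible.
\item If a point $v\neq w$ occurs in some condition, then concatenation identifies
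$$\PPP(\nu,\eta,v)\times\PPP(h(\kappa_v),\lh{v}+1,w)$$
with the open set of all conditions in which $v$ occurs. The first factor has size less than $h(\kappa_v)$.
\item $\PPP(\nu,\lh{w},w)$ is a copy of $\Col{\nu}{\kappa_w}$.
\end{itemize}

\begin{lemma}\label{lemma:AddPoint}
If $\langle w,c,\vec A\rangle$ is a block for $(\nu,\eta,w)$, $\eta\leq\xi<\lh{w}$ and $\alpha<\kappa_w$, then some extension of this block contains a point $v$ of length $\xi$ with $\kappa_v>\alpha$.
\end{lemma}

\begin{proof}
By (P1), (P3) and the completeness of $U^w_\xi$, there is $\langle v,d\rangle\in A_\xi$ such that $\kappa_v>\max(\alpha,\nu)$, $c\in\VV_{\kappa_v}$ and $A_{\xi'}\cap\VV_{\kappa_v}\in U^v_{\xi'}$ for all $\xi'\in[\eta,\xi)$. The two blocks
$$\langle v,c,\seq{A_{\xi'}\cap\VV_{\kappa_v}}{\eta\leq\xi'<\xi}\rangle\quad\text{and}\quad\langle w,d,\seq{A_{\xi'}}{\xi<\xi'<\lh{w}}\rangle$$
form the desired extension.
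\end{proof}

We next work towards the Prikry property, starting with a standard fact about products.

\begin{lemma}\label{lemma:Product}
Let $r\in\RRR=\PPP(\nu,\eta,w)$, and assume that every direct extension of $r$ has direct extensions deciding any given sentence. Let $\QQQ$ be a partial order of size less than $\nu$, and let $\Sigma$ be a set of fewer than $\nu$ sentences in the forcing language of $\QQQ\times\RRR$. Then there is $r'\leq^*r$ such that for every $\sigma\in\Sigma$, the set of all $q\in\QQQ$ for which $\langle q,r'\rangle$ decides $\sigma$ is dense.
\end{lemma}

\begin{proof}
View the product as forcing with $\RRR$ first. By the closure of $\leq^*$, there is $r'\leq^*r$ that decides all sentences ``$q\Vdash_\QQQ\sigma$'' and ``$q\Vdash_\QQQ\neg\sigma$'' with $q\in\QQQ$ and $\sigma\in\Sigma$. Given $q$ and $\sigma$, pick $\langle q',r''\rangle\leq\langle q,r'\rangle$ that forces some $\tau\in\{\sigma,\neg\sigma\}$. Then $r''$ forces ``$q'\Vdash_\QQQ\tau$''. Hence so does $r'$, and $\langle q',r'\rangle$ forces $\tau$.
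\end{proof}

\begin{lemma}\label{lemma:Prikry}
For every $p\in\PPP(\nu,\eta,w)$ and every sentence $\sigma$ of the forcing language, some direct extension of $p$ decides $\sigma$.
\end{lemma}

\begin{proof}
Set $\zeta=\lh{w}$. First, assume that $p=\langle w,c,\vec A\rangle$ is pure.

For each point $v$ with $\nu<\kappa_v<\kappa_w$ and $\eta\leq\lh{v}<\zeta$, set $\QQQ_v=\PPP(\nu,\eta,v)$ and $\RRR_v=\PPP(h(\kappa_v),\lh{v}+1,w)$. Call a pure condition $t\in\RRR_v$ \emph{saturated} if the following holds for all $r\in\QQQ_v$: whenever $r\cc t'$ decides $\sigma$ for some $t'\leq^*t$, the condition $r\cc t$ already decides $\sigma$.

Direct extensions of saturated conditions are saturated. Moreover, every pure condition in $\RRR_v$ has a saturated direct extension. To find it, go through the fewer than $h(\kappa_v)$ elements $r$ of $\QQQ_v$, and pass to a direct extension $t'$ such that $r\cc t'$ decides $\sigma$ whenever there is one. Hence the set $D(v)$ of collapse coordinates of saturated conditions is open dense in $\Col{h(\kappa_v)}{\kappa_w}$. Call a pair $y=\langle v,d\rangle$ \emph{good} if $v$ is as above and $d\in D(v)$. For each good pair $y=\langle v,d\rangle$, fix a saturated condition $t_y=\langle w,d,\vec A^y\rangle$.

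The \emph{stem} of a condition $q$ with last block $\langle z,b,\vec B\rangle$ is the sequence $s$ obtained from $q$ by replacing this block with $b$. In this situation, we have $s\in\VV_{\kappa_z}$ and we write $q=s*\langle z,\vec B\rangle$. For $s\in\VV_{\kappa_w}$, $\xi\in[\eta,\zeta)$ and $\tau\in\{\sigma,\neg\sigma\}$, let $Y(s,\xi,\tau)$ be the set of all good pairs $y=\langle v,d\rangle\in X_\xi(\kappa_w)$ for which there is $\vec B$ with
\begin{equation}\label{equation:Witness}
s*\langle v,\vec B\rangle\in\QQQ_v\quad\text{and}\quad(s*\langle v,\vec B\rangle)\cc t_y\Vdash\tau.
\end{equation}
Let $A^*_\xi$ be the set of all good pairs $y=\langle v,d\rangle\in A_\xi$ with the following properties:
\begin{enumerate}
\item[(a)] $y\in A^{y'}_\xi$ for every good pair $y'=\langle v',d'\rangle\in\VV_{\kappa_v}$ with $\lh{v'}<\xi$.
\item[(b)] If $s\in\VV_{\kappa_v}$ and $y\in Y(s,\xi,\tau)$, then $Y(s,\xi,\tau)\in U^w_\xi$.
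\end{enumerate}
By (P1) and (P2), we have $A^*_\xi\in U^w_\xi$. Set $p^*=\langle w,c,\vec A^*\rangle\leq^*p$.

\begin{claim*}
Let $r\cc t\leq p^*$ with $r\in\QQQ_v$ and $t\in\RRR_v$, and let $y=\langle v,d\rangle$ be a good pair such that $d$ is contained in the first collapse coordinate of $t$. Then $t$ has a direct extension below $t_y$.
\end{claim*}

\begin{proof}[Proof of the Claim]
We have $y\in\VV_{\kappa_z}$ for every point $z$ of $t$. So (a) shows that the pairs witnessing clause (2) of Definition \ref{definition:Forcing} for $p^*$ and the points $z\neq w$ of $t$ also witness it for $t_y$. By (P1), we may remove all pairs $\langle z',d'\rangle$ with $y\notin\VV_{\kappa_{z'}}$ from the measure one sets of $t$. By (a), the remaining sets are contained in the corresponding sets $A^y_\xi$.
\end{proof}

Pick a condition $q\leq p^*$ of minimal length that forces some $\tau\in\{\sigma,\neg\sigma\}$. We must show that $q$ is pure. Suppose otherwise, and write $q=(s*\langle v_0,\vec C\rangle)\cc t$ with $t$ pure. Let $\xi=\lh{v_0}$ and let $[\eta',\xi)$ be the domain of $\vec C$. There is a pair $y_0=\langle v_0,d_0\rangle\in A^*_\xi$ such that $d_0$ is contained in the collapse coordinate of $t$. By the claim and the saturation of $t_{y_0}$, the condition $(s*\langle v_0,\vec C\rangle)\cc t_{y_0}$ forces $\tau$. So (b) shows that $Y=Y(s,\xi,\tau)$ belongs to $U^w_\xi$.

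For each $y\in Y$, choose $\vec B^y$ as in \eqref{equation:Witness}. For $\xi'\in[\eta',\xi)$, set
$$B_{\xi'}=\Set{x\in X_{\xi'}(\kappa_w)}{\Set{y\in Y}{x\in B^y_{\xi'}}\in U^w_\xi}.$$
By (P1) and completeness, the set
$$B_\xi=\Set{y=\langle v,d\rangle\in Y}{B_{\xi'}\cap\VV_{\kappa_v}=B^y_{\xi'}\text{ for all }\xi'\in[\eta',\xi)}$$
belongs to $U^w_\xi$. This implies that $B_{\xi'}\in U^w_{\xi'}$ for all $\xi'\in[\eta',\xi)$. Otherwise, (P3) applied to the complement of $B_{\xi'}$ would give a pair $y=\langle v,d\rangle\in B_\xi$ with $B^y_{\xi'}\notin U^v_{\xi'}$. For $\xi<\xi'<\zeta$, set $B_{\xi'}=A^*_{\xi'}$. Then
$$q'=s*\langle w,\seq{B_{\xi'}\cap A^*_{\xi'}}{\eta'\leq\xi'<\zeta}\rangle$$
is an extension of $p^*$ that is shorter than $q$.

We obtain a contradiction by showing that $q'$ forces $\tau$. By Lemma \ref{lemma:AddPoint}, every extension of $q'$ can be extended to a condition $r\cc t'$ with $r\in\QQQ_v$ and $t'\in\RRR_v$ for some point $v$ of length $\xi$. There is a pair $y=\langle v,d\rangle\in B_\xi$ such that $d$ is contained in the first collapse coordinate of $t'$. Since $B_{\xi'}\cap\VV_{\kappa_v}=B^y_{\xi'}$ for all $\xi'\in[\eta',\xi)$, we have $r\leq s*\langle v,\vec B^y\rangle$. By the claim, $t'$ is compatible with $t_y$. Hence $r\cc t'$ is compatible with $(s*\langle v,\vec B^y\rangle)\cc t_y$, which forces $\tau$. This proves the lemma for pure conditions.

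The general case follows by induction on the length of $p$. Write $p=p_0\cc p_1$ with $p_1$ pure, and factor the forcing accordingly as $\QQQ\times\RRR$. By the pure case and Lemma \ref{lemma:Product}, there is $r'\leq^*p_1$ such that $q\cc r'$ decides $\sigma$ for densely many $q\in\QQQ$. By the induction hypothesis, some $q'\leq^*p_0$ decides whether the generic filter on $\QQQ$ contains a condition $q$ with $q\cc r'\Vdash\sigma$. Then $q'\cc r'$ decides $\sigma$.
\end{proof}

\begin{corollary}\label{corollary:Capture}
Let $r\in\RRR=\PPP(\nu,\eta,w)$, let $\QQQ$ be a partial order and let $Z$ be a set with $\vert\QQQ\vert,\vert Z\vert<\nu$. For every $(\QQQ\times\RRR)$-name $\dot X$ for a subset of $Z$, there are $r'\leq^*r$ and a $\QQQ$-name $\dot Y$ such that $\langle q,r'\rangle\Vdash\dot X=\dot Y$ for all $q\in\QQQ$.
\end{corollary}

\begin{proof}
Apply Lemmas \ref{lemma:Product} and \ref{lemma:Prikry} to the sentences ``$\check z\in\dot X$'' with $z\in Z$, and let $\dot Y$ consist of all pairs $\langle\check z,q\rangle$ with $\langle q,r'\rangle\Vdash\check z\in\dot X$.
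\end{proof}

\section{The generic extension}\label{section:Extension}

We now prove Theorem \ref{MAIN:Forcing}. Fix a point $u$ as in Lemma \ref{lemma:TopPoint}. For every point $w$, set $\PPP_w=\PPP(\rho,0,w)$. Let $G$ be $\PPP_u$-generic over $\VV$.

By Lemma \ref{lemma:AddPoint}, for each $\xi<\theta$ there is a unique point $w_\xi$ of length $\xi$ that occurs in a condition in $G$. The same lemma shows that the cardinals $\kappa_\xi=\kappa_{w_\xi}$ form a strictly increasing, continuous sequence that is cofinal in $\kappa$. Factoring at $w_\xi$ and $w_{\xi+1}$, we obtain a filter $G_\xi\times H_\xi$ that is generic over $\VV$ for
$$\PPP_{w_\xi}\times\Col{h(\kappa_\xi)}{\kappa_{\xi+1}},$$
and $\VV[G_{\xi+1}]=\VV[G_\xi\times H_\xi]$. The partial order $\PPP_{w_0}$ is a copy of $\Col{\rho}{\kappa_0}$. Corollary \ref{corollary:Capture} and a density argument show that
\begin{equation}\label{equation:Bounded}
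\text{every bounded subset of $h(\kappa_\xi)$ in $\VV[G]$ belongs to $\VV[G_\xi]$.}
\end{equation}

\begin{lemma}\label{lemma:Cardinals}
Statements \eqref{item:F1}--\eqref{item:F5} of Theorem \ref{MAIN:Forcing} hold in $\VV[G]$.
\end{lemma}

\begin{proof}
\eqref{item:F1} Apply Corollary \ref{corollary:Capture} with $\QQQ$ trivial.

\eqref{item:F2} By \eqref{item:F1}, the cardinal $\theta$ remains regular, so $\kappa$ has cofinality $\theta$. Since $\kappa$ is inaccessible in each $\VV[G_\xi]$, statement \eqref{equation:Bounded} shows that it is a strong limit cardinal in $\VV[G]$.

\eqref{item:F3} Let $\alpha>\rho$ be inaccessible in $\VV$, so that $\alpha\leq\kappa$. If $\alpha=\kappa$ or $\alpha=\kappa_\xi$ for a limit ordinal $\xi$, then $\alpha$ has cofinality at most $\theta$ in $\VV[G]$. Otherwise, the choice of $h$ ensures that $\alpha$ lies in $(\rho,\kappa_0]$ or in an interval $(h(\kappa_\xi),\kappa_{\xi+1}]$. Because of the corresponding L\'evy collapse, $\alpha$ is then not a limit cardinal in $\VV[G]$.

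\eqref{item:F4} Assume the $\GCH$ in $\VV$, and let $\nu$ be an infinite cardinal in $\VV[G]$. If $\nu<\rho$, then $\nu$ has no new subsets. If $\nu=\rho$ or $\nu=h(\kappa_\xi)$, then all subsets of $\nu$ lie in $\VV[G_0]$ or in $\VV[G_\xi\times H_\xi]$, respectively. So there are at most $\kappa_0$ or $\kappa_{\xi+1}$ of them, and this ordinal is at most $(\nu^+)^{\VV[G]}$. In the remaining cases, either $\kappa_\xi\leq\nu<h(\kappa_\xi)$ for some $\xi$, or $\nu\geq\kappa$. Then all subsets of $\nu$ are added by a single forcing $\PPP_w$ with $\kappa_w\leq\nu$. This forcing has size at most $\kappa_w^+$ and satisfies the $\kappa_w^+$-chain condition, so there are only $(\nu^+)^\VV$-many nice names for such sets.

\eqref{item:F5} Let $\xi<\theta$ have cofinality $\omega$. In $\VV$, set $\lambda=\kappa_\xi^+<h(\kappa_\xi)$ and let $S$ be the set of all ordinals of cofinality $\kappa_\xi$ below $\lambda$. By \eqref{equation:Bounded} and the chain condition of $\PPP_{w_\xi}$, the cardinal $\lambda$ is regular and $S$ is stationary in $\VV[G]$. In this model, all elements of $S$ have countable cofinality. Already in $\VV$, every $\alpha<\lambda$ of uncountable cofinality has a closed unbounded subset that avoids $S$. Hence $S$ does not reflect in $\VV[G]$.
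\end{proof}

It remains to prove compactness. At stage $\xi$, we use a suitable embedding $j$ to pretend that the point following $w_\xi$ is $u\res(\xi+1)$. The collapse after this point is delayed beyond $\lambda$, so the values we need depend only on the part of $j(\PPP_u)$ below $\kappa$. For large $\xi$, they are decided by the actual generic filter.

\begin{lemma}\label{lemma:Compact}
The cardinal $\kappa$ is $\theta$-asymptotically compact in $\VV[G]$.
\end{lemma}

\begin{proof}
In $\VV[G]$, let $\calF$ be a ${<}\kappa$-centered family of subsets of $I$. Fix a cardinal $\lambda\geq(2^\kappa)^\VV$ and enumerations $\seq{F_\alpha}{\alpha<\lambda}$ of $\calF$ and $\seq{f_\alpha}{\alpha<\lambda}$ of $\Bd{I}{\kappa}$, possibly with repetitions. Let $\dot F$ and $\dot f$ be names for these sequences. Pick $p_0\in G$ that forces any fewer than $\kappa$ of the sets $\dot F_\alpha$ to have a common element.

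Work in $\VV$. Let $\map{j}{\VV}{M}$ and $\seq{d_\xi}{\xi<\theta}$ be given by Lemma \ref{lemma:TopPoint} for $\lambda$. We have $j\res\lambda\in M$ and $\lambda<j(\kappa)$. By Lemma \ref{lemma:Cardinals} and elementarity, $j(\PPP_u)$ forces over $M$ that $j(\kappa)$ is a cardinal. Hence there is a name $\dot x\in M$ such that
$$j(p_0)\Vdash\text{``$\dot x\in j(\dot F)_{j(\alpha)}$ for all $\alpha<\lambda$''}.$$
Let $\dot g\in M$ be a name for the function from $\lambda$ to $\kappa$ that sends $\alpha$ to $j(\dot f)_{j(\alpha)}(\dot x)$ if this value is defined and below $\kappa$, and to $0$ otherwise. For $\xi<\theta$, set
$$E_\xi=\bigcap\Set{j(A)}{A\in U^u_\xi}.$$
The closure of $M$ ensures that $E_\xi\in j(U^u_\xi)$ and that the sequence of these sets belongs to $M$.

Now, fix $\xi<\theta$ and a point $a$ of length $\xi$ with $\kappa_a<\kappa$. Set
$$\LLL_a=\PPP_a\times\Col{h(\kappa_a)}{\kappa}\quad\text{and}\quad\RRR_\xi=\PPP(j(h)(\kappa),\xi+2,j(u))^M.$$
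The map
$$\langle\langle r,c\rangle,t\rangle\longmapsto r\cc\langle u\res(\xi+1),c,\emptyset\rangle\cc t$$
identifies $\LLL_a\times\RRR_\xi$ with the set of all conditions in $j(\PPP_u)$ that contain both $a$ and $u\res(\xi+1)$. In $M$, the sets $\LLL_a$ and $\lambda\times\kappa$ have size less than $j(h)(\kappa)$. So Corollary \ref{corollary:Capture}, applied in $M$, yields a condition
\begin{equation}\label{equation:Master}
t_a\leq^*\langle j(u),d_{\xi+1},\seq{E_{\xi'}}{\xi+2\leq\xi'<\theta}\rangle
\end{equation}
and an $\LLL_a$-name $\dot g_a$ such that every condition with last coordinate $t_a$ forces $\dot g=\dot g_a$. In particular, $\LLL_a$ forces $\dot g_a$ to be a function from $\lambda$ to $\kappa$. For each $\alpha<\lambda$, choose a maximal antichain $Z_{a,\alpha}$ in $\LLL_a$ whose elements decide $\dot g_a(\alpha)$. Since $\LLL_a\subseteq\VV_\kappa$ satisfies the $\kappa$-chain condition, we have $Z_{a,\alpha}\in\VV_\kappa$.

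Return to $\VV[G]$. For $\xi<\theta$ and $\alpha<\lambda$, let $\gamma_\xi(\alpha)$ be the unique ordinal $\gamma$ such that some element of $G_\xi\times H_\xi$, viewed as a condition in $\LLL_{w_\xi}$, forces $\dot g_{w_\xi}(\alpha)=\gamma$. If there is no such ordinal, then we set $\gamma_\xi(\alpha)=0$.

\begin{claim*}
For every $\alpha<\lambda$, the filter $G_\xi\times H_\xi$ meets $Z_{w_\xi,\alpha}$ for all sufficiently large $\xi<\theta$.
\end{claim*}

\begin{proof}[Proof of the Claim]
In $\VV$, let $T_{\xi+1}$ be the set of all $\langle v,d\rangle\in X_{\xi+1}(\kappa)$ such that $Z_{a,\alpha}\in\VV_{\kappa_v}$ for every point $a$ of length $\xi$ with $\kappa_a<\kappa_v$. By (P1), we have $T_{\xi+1}\in U^u_{\xi+1}$. By density, $G$ contains a condition whose last block $\langle u,c,\vec A\rangle$ satisfies $A_{\xi+1}\subseteq T_{\xi+1}$ whenever $\xi+1$ is in the domain of $\vec A$. Hence $Z_{w_\xi,\alpha}\in\VV_{\kappa_{\xi+1}}$ for all sufficiently large $\xi$. For such $\xi$, this set is a maximal antichain in $\PPP_{w_\xi}\times\Col{h(\kappa_\xi)}{\kappa_{\xi+1}}$ that belongs to $\VV$, and so it meets $G_\xi\times H_\xi$.
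\end{proof}

\begin{claim*}
Given $\beta,\alpha_0,\ldots,\alpha_{k-1}<\lambda$, the tuple $\seq{\gamma_\xi(\alpha_l)}{l<k}$ belongs to the set
$$S=\Set{\seq{f_{\alpha_l}(x)}{l<k}}{x\in F_\beta}$$
for all sufficiently large $\xi<\theta$.
\end{claim*}

\begin{proof}[Proof of the Claim]
There is $\mu<\kappa$ with $S\subseteq{}^k\mu$. By \eqref{equation:Bounded}, there are $\eta<\theta$ and a $\PPP_{w_\eta}$-name $\dot S\in\VV_\kappa$ for a subset of ${}^k\mu$ with $S=\dot S^{G_\eta}$. Pick $p\leq p_0$ in $G$ that contains $w_\eta$ and forces $\seq{\dot f_{\alpha_l}(x)}{l<k}\in\dot S$ for all $x\in\dot F_\beta$. Write $p=p^-\cc\langle u,b,\seq{A_{\xi'}}{\eta'\leq\xi'<\theta}\rangle$. Then
$$j(p)=p^-\cc\langle j(u),b,\seq{j(A_{\xi'})}{\eta'\leq\xi'<\theta}\rangle.$$

Let $\xi\geq\eta'$ be so large that the previous claim applies to all $\alpha_l$. Set $a=w_\xi$ and $\vec\gamma=\seq{\gamma_\xi(\alpha_l)}{l<k}$. Choose an extension $p'$ of $p$ in $G$ that begins with $r\cc\langle w_{\xi+1},c,\emptyset\rangle$, where $\langle r,c\rangle\in G_\xi\times H_\xi$ forces $\dot g_a(\alpha_l)=\gamma_\xi(\alpha_l)$ for all $l<k$. Consider the condition
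$$q=r\cc\langle u\res(\xi+1),c,\emptyset\rangle\cc t_a\in j(\PPP_u).$$
We check that $q\leq j(p)$. The requirements concerning $r$ and $c$ hold because $p'\leq p$ and $A_{\xi'}\subseteq j(A_{\xi'})$ for all $\xi'$. By \eqref{equation:Derived}, the pair $\langle u\res(\xi+1),d_{\xi+1}\rangle$ belongs to $j(A_{\xi+1})$. By \eqref{equation:Master}, the collapse coordinate of $t_a$ contains $d_{\xi+1}$, and the measure one sets of $t_a$ are contained in the sets $E_{\xi'}\subseteq j(A_{\xi'})$.

Since $j$ fixes $w_\eta$ and $\dot S$, and $q$ forces $\dot x\in j(\dot F)_{j(\beta)}$, it follows that $q$ forces
$$\seq{j(\dot f)_{j(\alpha_l)}(\dot x)}{l<k}\in\dot S.$$
The entries of this tuple are therefore forced to be below $\kappa$, and hence to equal $\dot g(\alpha_l)=\dot g_a(\alpha_l)=\gamma_\xi(\alpha_l)$. So $q$ forces $\vec\gamma\in\dot S$. This statement only concerns the factor $\PPP_{w_\eta}$. It is thus forced over $M$ by the initial segment of $q$ that ends with $w_\eta$, and this initial segment belongs to $G_\eta$. Since $G_\eta$ is generic over $M$, we conclude that $\vec\gamma\in S$.
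\end{proof}

For $f\in\Bd{I}{\kappa}$, set $e_\xi(f)=\gamma_\xi(\alpha)$, where $\alpha$ is minimal with $f=f_\alpha$. By the second claim, the sequence $\seq{e_\xi}{\xi<\theta}$ satisfies the requirements of Definition \ref{definition:Asymptotic}.
\end{proof}

Together, Lemmas \ref{lemma:Cardinals} and \ref{lemma:Compact} prove Theorem \ref{MAIN:Forcing}.

\section{Compactness without inaccessible cardinals}

We now choose the parameters $\theta$ and $\rho$ to obtain the results stated in the introduction. If $\ZFC$ is consistent with a supercompact cardinal $\kappa$, then it is consistent with such a cardinal together with the $\GCH$ (see \cite{Menas}). After cutting the universe at the least inaccessible cardinal above $\kappa$, if there is one, we may also assume that no inaccessible cardinal lies above $\kappa$. Each of the following proofs starts in such a model. Note that a weakly inaccessible cardinal of a generic extension is weakly inaccessible in the ground model, and hence inaccessible there.

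\begin{proof}[Proof of Theorem \ref{MAIN:GCH}]
Apply Theorem \ref{MAIN:Forcing} with $\theta=\omega$ and $\rho=\omega_1$. In the extension, the $\GCH$ holds, there are no weakly inaccessible cardinals and $\kappa$ is $\omega$-asymptotically compact. If $\aleph_\alpha<\kappa$ has uncountable cofinality, then $\aleph_\alpha^{\aleph_0}=\aleph_\alpha$. So Corollary \ref{corollary:Logic} and Lemma \ref{lemma:Graphs} give the two conclusions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN:Countable}]
Let $\theta<\kappa$ be measurable, set $\delta=(2^\theta)^+$ and let $H$ be $\Add{\omega}{\delta}$-generic over $\VV$. By the L\'evy--Solovay Theorem, $\kappa$ is supercompact in $\VV[H]$, and there is still no inaccessible cardinal above it. Apply Theorem \ref{MAIN:Forcing} in $\VV[H]$ with $\theta$ and $\rho=\delta^+$.

The resulting model has no inaccessible cardinals above $\rho$. It has none that are at most $\rho$, because $2^{\aleph_0}\geq\delta$. It contains the same functions from $\theta$ to $\omega$ as $\VV[H]$, so Lemma \ref{lemma:Cohen} shows that $\EH{\theta}{\omega}$ has countable chromatic number there. By Lemma \ref{lemma:Graphs}, $\kappa$ is a compactness cardinal for $\aleph_0$-colorability.
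\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN:Omega1}]
Let $\theta<\kappa$ be measurable and apply Theorem \ref{MAIN:Forcing} with $\rho=\theta^+$. No subsets of $\theta$ are added, so $\theta$ remains measurable. In the extension, the $\GCH$ holds and there are no weakly inaccessible cardinals above $\theta$. Every $\kappa$-complete filter is ${<}\kappa$-centered, so Lemma \ref{lemma:Ultrafilter} shows that $\kappa$ is $\theta$-strongly compact.

If $\lambda$ is a regular cardinal above an $\omega_1$-strongly compact cardinal, then every stationary subset of $\lambda$ consisting of ordinals of countable cofinality reflects (see \cite{BM2}). Hence statement \eqref{item:F5} of Theorem \ref{MAIN:Forcing} shows that no cardinal below $\kappa$ is $\omega_1$-strongly compact.
\end{proof}

\section{Open questions}

Two natural strengthenings of Theorem \ref{MAIN:GCH} are not reached by our method. First, L\"ucke's theorem treats all logics at once, whereas our construction only treats the quantifiers and the numbers of colors below a single cardinal $\kappa$.

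\begin{question}
Is it consistent that there are no inaccessible cardinals and $\calL(Q_{\alpha+1})$ has a strong compactness cardinal for every $\alpha$ with $\aleph_\alpha^{\aleph_0}=\aleph_\alpha$?
\end{question}

Second, the intervals $[\kappa_\xi,h(\kappa_\xi)]$ that we leave uncollapsed reflect arbitrarily long intervals above $\kappa$. So our construction does not show that the lower bound of \cite{Sh1018} can be attained.

\begin{question}
Can the first fixed point of the $\aleph$-function be a compactness cardinal for $\aleph_1$-colorability, or a strong compactness cardinal for $\calL(Q_2)$?
\end{question}

\end{document}
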